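\documentclass[11pt,fleqn,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\tr{\operatorname{tr}}
\def\rank{\operatorname{rank}}
\def\diag{\operatorname{diag}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}\Large\bf
Rigid systems of multiple orthogonal polynomials:\\ classification and new families
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We classify, for any number of weights, the multiple orthogonal polynomials which belong to a non-resonant Fuchsian Pearson equation and are determined by its local exponents. For one weight these are the Jacobi polynomials. In general there are nine infinite series and two exceptional types with five weights. Two of the series are known, namely the Jacobi-Pi\~neiro and the Meijer $G$ weights. For all eleven types we prove normality, a differential equation without apparent singularities, and rationality of the recurrence coefficients. For a new series, whose weights are Jacobi functions, we obtain a Rodrigues formula and a Chebyshev property. Finally we lift this series to the level of the Wilson polynomials.
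\end{abstract}

\section{Introduction}

Let $\mu_1,\ldots,\mu_m$ be measures. We allow complex measures and, more generally, linear functionals on polynomials, for which we keep the integral notation. Given a multi-index $\vec n=(n_1,\ldots,n_m)$ of length $|\vec n|=n_1+\cdots+n_m$, a multiple orthogonal polynomial of type II is a nonzero polynomial $P$ of degree at most $|\vec n|$ with
\begin{equation}\label{orth}
\int P(x)\,x^k\,d\mu_j(x)=0,\qquad 0\le k<n_j,\quad 1\le j\le m,
\end{equation}
see \cite{NS}. The multi-index is \emph{normal} when every such $P$ has degree exactly $|\vec n|$. The \emph{step-line} consists of the multi-indices $(k+1,\ldots,k+1,k,\ldots,k)$, one for each length $N$. If they are all normal, their monic polynomials satisfy
\begin{equation}\label{rec}
xP_N(x)=P_{N+1}(x)+\sum_{i=0}^m b_i(N)P_{N-i}(x).
\end{equation}

Which of these polynomials should be called classical, and how many families are there? Van Assche and Coussement \cite{VC} collected families which resemble the Jacobi, Laguerre and Hermite polynomials, see also \cite{ABV}. On a bounded interval their basic example is given by the Jacobi-Pi\~neiro weights $x^{\alpha_j}(1-x)^\beta$. Beckermann, Coussement and Van Assche \cite{BCV} transformed it into the multiple Wilson polynomials and drew a multiple Askey table, which they pointed out to be incomplete. The $q$-analogues are in \cite{NV}. A second source of examples appeared later: Meijer $G$ weights, whose moments are quotients of gamma functions \cite{LL,Lima,Sokal,Wolfs}. These are explicit near the step-line, and they underlie the recent schemes of Ma\~nas \cite{Man1,Man2}. Both sources are tied to the generalized hypergeometric equation, and it is natural to ask whether there are others.

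For $m=1$ the corresponding question has a well known answer. Among the weights $\prod_i(x-a_i)^{\alpha_i}$, only the Jacobi weight gives a functional that is determined by the points and the exponents. With more points there are free constants, and the recurrence coefficients lead to equations of Painlev\'e type \cite{Magnus}. In this paper we answer the question for arbitrary $m$. The weights are now solutions of a matrix Pearson equation
\begin{equation}\label{pearson}
w'(x)=\sum_{i=1}^p\frac{A_i}{x-a_i}\,w(x),\qquad w=(w_1,\ldots,w_m)^T.
\end{equation}
Related notions of semi-classical and classical systems were studied in \cite{AMR,DM}.

In Subsection~\ref{sdef} we attach to such a system an integer $\nu$, its number of accessory parameters. In Subsection~\ref{snormal} we show that $\nu$ bounds both the failure of normality and the number of apparent singularities in the differential equation for $P$.

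The main result is Theorem~\ref{main} in Subsection~\ref{sclass}. A system is determined by its exponents if and only if $\nu=0$, and this happens if and only if it is of one of the eleven types in Table~\ref{tab}. In Subsection~\ref{srat} we prove that the coefficients in \eqref{rec} are then rational functions, and in Subsection~\ref{sexist} that all eleven types occur. The first two types are the two sources mentioned above. To our knowledge the other nine have not appeared as multiple orthogonal polynomials.

The list rests on Simpson's classification \cite{Simpson} of rigid local systems with one generic singular point, see also \cite{Katz}. Its combinatorial part is Lemma~\ref{simpson}, for which we include a short proof because our systems are reducible. The use of Fuchs' relation in Hermite-Pad\'e approximation goes back at least to Chudnovsky \cite{Chud}, and the link with isomonodromy is developed in \cite{MT}. The dimension counts in Section~\ref{srigid} adapt arguments of Scott \cite{Scott}, Katz \cite{Katz} and Oshima \cite{Oshima}.

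In Section~\ref{sexpl} we work out one of the new series. Its weights are Jacobi functions with different spectral parameters, and its polynomials are
\[
P(x)=\prod_{y}\bigl(\mathcal L-y^2\bigr)\,x^{|\vec n|},
\]
where $\mathcal L$ is a hypergeometric operator and $y$ runs over segments of arithmetic progressions. For an open set of parameters and any even $m$, these weights are positive and have the Chebyshev property of an AT system along the step-line and beyond. Koornwinder's transform, the key tool of \cite{BCV}, then gives a new family at the Wilson level.

\section{Fuchsian systems of measures}

\subsection{Pearson equations and exponents}\label{sdef}

Throughout we put $r=m+1$ and
\[
f_j(z)=\sum_{l=0}^\infty z^{-l-1}\int x^l\,d\mu_j(x),\qquad
f=(f_1,\ldots,f_m)^T,\qquad F=\begin{pmatrix}f\\1\end{pmatrix}.
\]
Suppose that $d\mu_j=w_j\,dx$ on $[a_1,a_2]$, where $w$ solves \eqref{pearson} and vanishes at both endpoints, and that there is no other $a_i$ on this segment. Integration by parts gives $f'(z)=\int w'(x)(z-x)^{-1}dx$, and hence
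\begin{equation}\label{inhom}
f'(z)=\sum_{i=1}^p\frac{A_if(z)+v_i}{z-a_i},\qquad v_i=A_i\int\frac{w(x)}{x-a_i}\,dx,\qquad \sum_{i=1}^p v_i=0.
\end{equation}
We take an equation of this form as our definition, so that no support has to be specified.

\begin{definition}\label{def}
The system $\mu_1,\ldots,\mu_m$ is \emph{Fuchsian} if
\begin{equation}\label{sys}
F'=\hat AF,\qquad \hat A(z)=\sum_{i=1}^p\frac{\hat A_i}{z-a_i},\qquad
\hat A_i=\begin{pmatrix}A_i&v_i\\0&0\end{pmatrix},
\end{equation}
with distinct points $a_i$, and if the following conditions hold.
\begin{itemize}
\item[(F1)] Each $\hat A_i$ is nonzero and diagonalizable, and no two of its eigenvalues differ by a nonzero integer.
\item[(F2)] $\sum_i\hat A_i=\hat\Theta=\diag(\theta_1,\ldots,\theta_m,0)$, and no two of these $r$ diagonal entries differ by an integer.
\item[(F3)] The series $1,f_1,\ldots,f_m$ are linearly independent over $\C(z)$.
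\end{itemize}
The \emph{exponents} of the system consist of the points $a_i$, the eigenvalues $\lambda$ of each $\hat A_i$ with their multiplicities $m_{i,\lambda}$, and the numbers $\theta_j$.
\end{definition}

Note that $\hat A_i$ is diagonalizable exactly when $A_i$ is diagonalizable and $v_i$ lies in its range. By (F3) the measures determine $\hat A$. We define
\begin{equation}\label{nu}
d_i=\frac12\Bigl(r^2-\sum_\lambda m_{i,\lambda}^2\Bigr),\qquad
\nu=\sum_{i=1}^p d_i-\frac{(r-1)(r+2)}2,
\end{equation}
and call the system \emph{rigid} if $\nu=0$. For $m=1$ we have $\nu=p-2$.

Split $\{1,\ldots,m\}$ into the smallest \emph{blocks} for which all $A_i$ are block diagonal. A multi-index is \emph{admissible} if $|n_j-n_k|\le1$ whenever $j$ and $k$ lie in the same block. The step-line is always admissible. For the Jacobi-Pi\~neiro weights every multi-index is.

We recall the local theory of regular singular points. By (F2), equation \eqref{sys} has near infinity a unique fundamental matrix of the form
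\begin{equation}\label{Yinf}
Y(z)=\hat H(z)z^{\hat\Theta},\qquad
\hat H=\begin{pmatrix}H&f\\0&1\end{pmatrix}=I+O(1/z).
\end{equation}
The matrix $H$ is block diagonal, and every solution which is a Laurent series in $1/z$ is a constant multiple of $F$. Near $a_i$ we have by (F1)
\begin{equation}\label{Yloc}
Y(z)=H_i(z)(z-a_i)^{\Lambda_i}C_i,
\end{equation}
where $\Lambda_i$ is the diagonal form of $\hat A_i$, $H_i$ is holomorphic and invertible, and $C_i$ is constant. Finally, $\det Y$ is a constant times $\prod_i(z-a_i)^{\tr\hat A_i}$.

\subsection{Normality and the differential equation}\label{snormal}

\begin{theorem}\label{normal}
Consider a Fuchsian system, an admissible multi-index $\vec n$, and a polynomial $P$ of type II. Then $\deg P\ge|\vec n|-\nu$, and in particular $\nu\ge0$. Moreover $P$ satisfies a Fuchsian equation of order $m+1$ with at most $\nu$ singular points other than $a_1,\ldots,a_p,\infty$.

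If $\nu=0$, then $\vec n$ is normal, and the equation has local bases of solutions without logarithms which behave like
\begin{equation}\label{scheme}
\begin{array}{ll}
(z-a_i)^{-\lambda+k},\quad 0\le k<m_{i,\lambda},&\mbox{at }a_i,\\[1ex]
z^{|\vec n|},\quad z^{-\theta_j-n_j-1},\quad 1\le j\le m,&\mbox{at }\infty .
\end{array}
\end{equation}
\end{theorem}

The proof uses the following lemma. For a column $c$ of $r$ rational functions we write $\nabla c=c'-\hat Ac$ and $\omega(c)=\det(c,\nabla c,\ldots,\nabla^mc)$.

\begin{lemma}\label{cyclic}
If the last entry of $c$ is not identically zero, then neither is $\omega(c)$.
\end{lemma}

\begin{proof}
Otherwise the vectors $\nabla^kc$ span a proper $\nabla$-stable subspace of $\C(z)^r$. Let $R$ be a rational $\rho\times r$ matrix, $\rho\ge1$, whose rows form a basis of its annihilator. Stability gives $R'+R\hat A=BR$ with a rational matrix $B$, so that $(RY)'=B\,RY$.

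The row $(0,\ldots,0,1)$ does not annihilate $c$. Hence the first $m$ columns of $R$ have rank $\rho$, and so do the first $m$ columns of $R\hat H$. Choose $\rho$ of the latter, with indices in $J$, which form an invertible matrix $G$, and let $\Theta_J=\diag(\theta_j)_{j\in J}$. Both $Gz^{\Theta_J}$ and $RF$ solve $u'=Bu$. Therefore $h=G^{-1}RF$ is a vector of Laurent series in $1/z$ with $zh'=\Theta_Jh$. No $\theta_j$ is an integer, so $h=0$. Thus $RF=0$, which contradicts (F3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{normal}]
By \eqref{orth} there is a column $Q$ of polynomials with $Pf_j-Q_j=O(z^{-n_j-1})$. Put $c=(Q_1,\ldots,Q_m,P)^T$ and $u=Y^{-1}c$. Then $u^{(k)}=Y^{-1}\nabla^kc$, so the Wronskian of the entries of $u$ is $\omega(c)/\det Y$. It is nonzero by Lemma~\ref{cyclic}. We estimate it at each singular point.

At infinity, \eqref{Yinf} gives $u_r=P$ and
\[
u_j=z^{-\theta_j}\bigl(H^{-1}(Q-Pf)\bigr)_j=O(z^{-\theta_j-n_j-1}),\qquad 1\le j\le m.
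\]
Here we used that the off-diagonal entries of $H^{-1}$ are $O(1/z)$ and that $n_k\ge n_j-1$ within a block. Consequently
\begin{equation}\label{estinf}
\omega(c)=O\bigl(z^{\deg P-|\vec n|-m-\binom r2}\bigr),\qquad m+\binom r2=\frac{(r-1)(r+2)}2 .
\end{equation}

At $a_i$, by \eqref{Yloc}, exactly $m_{i,\lambda}$ entries of $C_iu$ are $(z-a_i)^{-\lambda}$ times a holomorphic function. After constant row operations these holomorphic functions vanish to distinct orders, which are at least $0,1,\ldots,m_{i,\lambda}-1$. Hence $\omega(c)$ has at $a_i$ a pole of order at most
\[
\binom r2-\sum_\lambda\binom{m_{i,\lambda}}2=d_i .
\]
It has no other finite poles. Thus $\pi(z)=\omega(c)\prod_i(z-a_i)^{d_i}$ is a nonzero polynomial with
\[
\deg\pi\le\nu+\deg P-|\vec n| ,
\]
which proves the first claim.

The entries of $u$ span the solution space of a monic equation of order $r$. Its coefficients are determinants in $c,\ldots,\nabla^rc$ divided by $\omega(c)$. So they are rational, with poles only at the $a_i$ and at the zeros of $\pi$. The equation is Fuchsian because of the local form of its solutions. If $\nu=0$, then $\deg P=|\vec n|$ and $\pi$ is a nonzero constant. All the estimates above are then attained, which gives \eqref{scheme}.
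\end{proof}

\begin{remark}
Conversely, the exponents \eqref{scheme} satisfy Fuchs' relation only if $\nu=0$. So the rigid systems are exactly those whose polynomials satisfy an equation with this Riemann scheme.
\end{remark}

\section{The rigid systems}\label{srigid}

\subsection{Classification}\label{sclass}

We write the multiplicities of the eigenvalues of a matrix as $(m_0\,|\,m_1,m_2,\ldots)$, where $m_0$ belongs to the eigenvalue $0$. The symbol $1^m$ stands for $m$ ones.

\begin{table}[t]
\begin{center}
\begin{tabular}{c|l|l|l|l}
type& number of weights & $\hat A_1$, at $0$ & $\hat A_2$, at $1$ & blocks\\ \hline
H1& $m\ge1$ & $(1\,|\,1^m)$ & $(m\,|\,1)$ & $M_m$\\
H2& $m\ge2$ & $(1\,|\,1^m)$ & $(1\,|\,m)$ & $M_1^m$\\ \hline
O1& $m=2k\ge4$ & $(k\,|\,k,1)$ & $(k+1\,|\,k)$ & $S_{2k}$\\
O2& & $(k\,|\,k,1)$ & $(k\,|\,k+1)$ & $M_1\oplus S_{2k-1}$\\
O3& & $(1\,|\,k,k)$ & $(k+1\,|\,k)$ & $M_2^k$\\
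O4& & $(1\,|\,k,k)$ & $(k\,|\,k+1)$ & $M_1^2\oplus M_2^{k-1}$\\ \hline
E1& $m=2k+1\ge3$ & $(k+1\,|\,k,1)$ & $(k+1\,|\,k+1)$ & $S_{2k+1}$\\
E2& & $(k\,|\,k+1,1)$ & $(k+1\,|\,k+1)$ & $M_1\oplus S_{2k}$\\
E3& & $(1\,|\,k+1,k)$ & $(k+1\,|\,k+1)$ & $M_1\oplus M_2^k$\\ \hline
X1& $m=5$ & $(2\,|\,2,2)$ & $(4\,|\,2)$ & $T_5$\\
X2& & $(2\,|\,2,2)$ & $(2\,|\,4)$ & $M_1^2\oplus S_3$
\end{tabular}
\end{center}
\caption{\label{tab}\em The rigid systems. Type H1 gives the Meijer $G$ weights and type H2 the Jacobi-Pi\~neiro weights. For $m=3$ the types E2 and E3 coincide. The last column is explained in Subsection~\ref{sexist}.}
\end{table}

\begin{theorem}\label{main}
For a Fuchsian system $\mu_1,\ldots,\mu_m$ the following are equivalent.
\begin{itemize}
\item[(a)] Every Fuchsian system with the same exponents is of the form $c_1\mu_1,\ldots,c_m\mu_m$ with constants $c_j$.
\item[(b)] The system is rigid.
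\item[(c)] We have $p=2$, and after an affine change of variable which sends the singular points to $0$ and $1$, the multiplicities are those of a row of Table~\ref{tab}.
\end{itemize}
\end{theorem}

We first prove two lemmas. Let $\rho_i=r-\max_\lambda m_{i,\lambda}$. Then $1\le\rho_i<r$ by (F1).

\begin{lemma}\label{ineq}
Every Fuchsian system satisfies $\sum_i\rho_i\ge r$.
\end{lemma}

\begin{proof}
Let $\lambda_i$ be an eigenvalue of $\hat A_i$ of maximal multiplicity, so that $\hat A_i-\lambda_i$ has rank $\rho_i$. If $\sum\rho_i<r$, these matrices have a common null column and a common null row. Both are eigenvectors of $\hat\Theta$ for the eigenvalue $\sum\lambda_i$, so both are multiples of the same coordinate vector, say the $j$th. Then row $j$ and column $j$ of $\hat A$ vanish off the diagonal. If $j\le m$, the series $f_j$ solves a scalar equation with exponent $\theta_j\notin\Z$ at infinity, so $f_j=0$. If $j=r$, then $(0,\ldots,0,1)^T$ solves \eqref{sys}, so $f=0$. Both cases contradict (F3).
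\end{proof}

\begin{lemma}[C.~Simpson]\label{simpson}
Suppose that $p$ partitions of $r$, each with at least two parts, satisfy $\sum\rho_i\ge r$. Then $\nu=0$ if and only if $p=2$ and the two partitions are
\[
\begin{array}{ll}
(r-1,1),\ (1^r);\qquad&(k+1,k),\ (k,k,1);\\
(k,k),\ (k,k-1,1);\qquad&(4,2),\ (2,2,2).
\end{array}
\]
\end{lemma}

\begin{proof}
The listed pairs have $\nu=0$ by \eqref{nu}. Conversely, put
\[
x_i=\sum_\lambda m_{i,\lambda}(r-\rho_i-m_{i,\lambda})\ge0,
\]
so that $2d_i=r\rho_i+x_i$. The equation $\nu=0$ reads $r\sum\rho_i+\sum x_i=r^2+r-2$, and hence
\[
\sum\rho_i=r,\qquad\sum x_i=r-2.
\]
In particular $p\ge2$. Order the partitions so that $\rho_1\le\rho_2\le\cdots$. If $\rho_i\le r/2$, the parts other than the largest have sum $\rho_i$, and therefore
\begin{equation}\label{xi}
x_i\ge\rho_i(r-2\rho_i)=r-2+(\rho_i-1)(r-2\rho_i-2).
\end{equation}
If $p\ge3$, then $\rho_1\le r/3$ and $\rho_2<r/2$. This gives $x_1\ge r-2$ and $x_2\ge1$, which is impossible.

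So $p=2$, and the largest parts are $r-k$ and $k$, where $k=\rho_1\le r/2$. If $k=1$ we get the first pair. Let $k\ge2$. By \eqref{xi} we have $2k\le r\le2k+2$. In a partition with largest part $k$, each smaller part contributes at least $k-1$ to $x_i$, with equality only for the parts $1$ and $k-1$.

If $r=2k+2$, then $x_1=r-2$ and $x_2=0$. So the first partition is $(k+2,k)$ and $k$ divides $r$. This is the fourth pair.

If $r=2k+1$, the first partition is $(k+1,k)$, since otherwise $x_1\ge2k>r-2$. Then $x_2=k-1$. So the second partition has exactly one part smaller than $k$, and this part is $1$.

If $r=2k$, both partitions have largest part $k$. Such a partition other than $(k,k)$ has $x_i\ge2k-2=r-2$, with equality only for $(k,k-1,1)$. This is the third pair.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The equivalence of (b) and (c) follows from the two lemmas. Indeed, Table~\ref{tab} lists all the ways of marking one part of each partition as the multiplicity of the eigenvalue $0$.

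For the other implications we put $\hat A_\infty=-\hat\Theta$ and $d_\infty=\binom r2$, and we let $i$ run over $1,\ldots,p,\infty$. Then $\sum_i\hat A_i=0$ and
\begin{equation}\label{total}
\sum_id_i=\nu+r^2-1.
\end{equation}

Assume (b), and let $\tilde F$ belong to a second system with the same exponents and with matrices $\hat B_i$. On the space $V$ of $r\times r$ matrices, the map $T_iX=\hat B_iX-X\hat A_i$ has rank $2d_i$. The maps
\[
V\longrightarrow\bigoplus_iT_iV\longrightarrow V,\qquad X\mapsto(T_iX)_i,\qquad (X_i)_i\mapsto\sum_iX_i,
\]
have composition zero, and the middle space has dimension $2r^2-2$ by \eqref{total}. So the first map is not injective or the second is not surjective. In the first case there is $X\ne0$ with $\hat B_iX=X\hat A_i$ for all $i$. In the second case the trace pairing gives the same with the two systems interchanged, so we may assume the first. As $X$ commutes with $\hat\Theta$, we have $X=\diag(x_1,\ldots,x_r)$. Now $XF$ is a Laurent series solution of the second system, so $XF=x_r\tilde F$. Here $x_r\neq0$, because $XF\ne0$. This proves (a).

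Now assume $\nu>0$. We construct a system which violates (a). For each $i$, order the eigenvalues of $\hat A_i$ with $0$ last, using the given order at infinity. Let $\mathfrak n_i$ and $\mathfrak p_i$ be the spaces of strictly upper and of upper block triangular matrices for this ordered decomposition into eigenspaces. Then $\dim\mathfrak n_i=d_i$, and $\mathfrak p_i$ is the orthogonal complement of $\mathfrak n_i$ for the trace pairing. Every element of $\hat A_i+\mathfrak n_i$ is conjugate to $\hat A_i$. It also has last row zero, since its range lies in that of $\hat A_i$.

Let $e=\dim\bigcap_i\mathfrak p_i$. By \eqref{total}, the tuples $(\Phi_i)$ with $\Phi_i\in\mathfrak n_i$ and $\sum\Phi_i=0$ form a space of dimension
\[
\sum_id_i-(r^2-e)=\nu+e-1.
\]
If such a tuple has the form $\Phi_i=[X,\hat A_i]$, then $X\in\bigcap\mathfrak p_i$. Scalar matrices $X$ give zero, so these tuples form a space of dimension at most $e-1$. Hence we can choose $(\Phi_i)$ not of this form. The line $t\mapsto(\hat A_i+t\Phi_i)$ is then not tangent at $t=0$ to the orbit of $(\hat A_i)$ under simultaneous conjugation. The orbit is locally closed, so the line meets it in finitely many points.

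A unipotent upper triangular matrix, polynomial in $t$, conjugates $\hat\Theta-t\Phi_\infty$ to $\hat\Theta$. Conjugating the whole tuple by it, we obtain matrices which satisfy (F1) and (F2) with the given exponents. By \eqref{Yinf} they define measures whose moments are polynomials in $t$. Condition (F3) requires countably many minors, polynomial in $t$, to be nonzero. It holds at $t=0$, hence for all but countably many $t$. Take such a $t$ off the orbit. The new measures are not multiples of the old ones, since otherwise the two tuples would be conjugate by a diagonal matrix.
\end{proof}

\subsection{Recurrence coefficients}\label{srat}

By Theorem~\ref{normal}, the step-line of a rigid system is normal, so that \eqref{rec} holds.

\begin{theorem}\label{rational}
For a rigid system and fixed $i$ and $j$, the coefficient $b_i(mk+j)$ is a rational function of $k$ for all large $k$.
\end{theorem}

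\begin{proof}
Take $a_1=0$ and $a_2=1$, and let $\vec n$ be admissible. Consider the operators
\[
L=\partial^r+\sum_{l=1}^r\frac{q_l(z)}{z^l(z-1)^l}\,\partial^{r-l},\qquad \deg q_l\le l,
\]
which satisfy
\begin{equation}\label{lincond}
\begin{array}{ll}
L(z-a_i)^{-\lambda+l}=O\bigl((z-a_i)^{-\lambda+m_{i,\lambda}-r}\bigr),&0\le l<m_{i,\lambda},\\[1ex]
Lz^\rho=O(z^{\rho-r-1})\quad\mbox{at infinity},&\rho\in\{|\vec n|\}\cup\{-\theta_l-n_l-1\}_{l=1}^m .
\end{array}
\end{equation}
These are linear equations for the coefficients of the $q_l$, and they depend polynomially on $\vec n$. The operator of Theorem~\ref{normal} solves them, by \eqref{scheme}.

We claim that every solution $L$ annihilates $P$. With $u=Y^{-1}c$ as before, we have $Lu=Y^{-1}\tilde c$, where $\tilde c$ is rational, has finite poles only at the $a_i$, and has last entry $LP$. We repeat the estimates of Theorem~\ref{normal} for $Lu$. By \eqref{lincond}, the exponent $-\lambda$ at $a_i$ is replaced by $-\lambda+m_{i,\lambda}-r$. So $\omega(\tilde c)$ has a pole of order at most
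\[
d_i+\sum_\lambda m_{i,\lambda}(r-m_{i,\lambda})=3d_i .
\]
At infinity each of the $r$ entries gains a factor $z^{-r-1}$. By \eqref{estinf} and $\nu=0$, the polynomial $\omega(\tilde c)\prod_i(z-a_i)^{3d_i}$ has degree at most
\[
2(d_1+d_2)-r(r+1)=-2.
\]
So it vanishes, and Lemma~\ref{cyclic} gives $LP=0$.

Now let $\vec n$ be the step-line index of length $N=mk+j$. The system \eqref{lincond} is solvable for every integer $k\geq 0$. Hence it has a solution over $\C(k)$, and this solution annihilates $P_N$ for all large $k$. Write
\[
Lz^\rho=z^{\rho-r}\sum_{l\ge0}\chi_l(\rho)z^{-l},
\]
where each $\chi_l$ is polynomial in $\rho$ and rational in $k$. The roots of $\chi_0$ are the $r$ values of $\rho$ in \eqref{lincond}, and $N$ is the only integer among them. So $LP_N=0$ determines the coefficients of $z^{N-1},z^{N-2},\ldots$ in $P_N$ one by one, as rational functions of $k$. By \eqref{rec}, each $b_i(N)$ is a fixed polynomial in finitely many leading coefficients of $P_{N+1},\ldots,P_{N-m}$.
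\end{proof}

\subsection{Existence}\label{sexist}

The last column of Table~\ref{tab} describes $A_1$ and $A_2$ as direct sums of the following blocks. The subscript is the size $d$ of the block, and we give the multiplicities for $A_1$ and $A_2$:
\[
\begin{array}{llll}
M_d:&(0\,|\,1^d),\ (d-1\,|\,1);\qquad& S_{2k}:&(k-1\,|\,k,1),\ (k\,|\,k);\\
T_5:&(1\,|\,2,2),\ (3\,|\,2);\qquad& S_{2k+1}:&(k\,|\,k,1),\ (k\,|\,k+1).
\end{array}
\]
In a direct sum, the blocks share their nonzero eigenvalues so as to produce the multiplicities of the table. Recall that $\hat A_i$ has one more zero eigenvalue than $A_i$. Each block satisfies
\begin{equation}\label{class0}
\rank A_1+\rank A_2=d+1 .
\end{equation}
We call the exponents \emph{generic} if they satisfy $\tr A_1+\tr A_2=\sum\theta_j$ in each block and avoid a suitable countable union of proper algebraic subsets.

\begin{theorem}\label{exist}
For each row of Table~\ref{tab} and generic exponents there is a Fuchsian system with the indicated blocks. If the nonzero eigenvalues of $A_1$ and $A_2$ have positive real parts, it is given by weights on $[0,1]$ which solve \eqref{pearson}.
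\end{theorem}

\begin{proof}
We use the solution of the additive Deligne-Simpson problem \cite{CB,Gleizer} in the following form. For each pair of partitions in Lemma~\ref{simpson}, and generic eigenvalues subject to the trace condition, there are diagonalizable matrices $A_1,A_2$ with these eigenvalues and multiplicities whose sum has prescribed simple eigenvalues $\theta_j$. Adding scalars, we may give any one eigenvalue of each matrix the value $0$. Each of our blocks of size $d\ge2$ has such a pair of partitions, and $d=1$ is trivial. So all blocks exist, and we may take $A_1+A_2$ diagonal.

The nonzero eigenvalues are free parameters. So is each single $\theta_j$ in a block of size at least $2$. Different blocks of size $1$ have different eigenvalues at $0$. Hence the non-resonance conditions in (F1) and (F2) hold generically. Generically the differential system of each block is also irreducible, because a proper subsystem would make a proper partial sum of the exponents an integer. Different blocks are not isomorphic, since their $\theta_j$ differ modulo $\Z$.

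By \eqref{class0} we can choose $v_1=-v_2$ in the ranges of both $A_1$ and $A_2$, with a nonzero component in every block. Then \eqref{Yinf} defines $f$, and it remains to verify (F3). The rational rows $(\tilde R,R_0)$ with $\tilde Rf+R_0=0$ form a space which is stable under $R\mapsto R'+R\hat A$. If this space is nonzero, the rows $\tilde R$ form a nonzero submodule of a direct sum of non-isomorphic irreducible differential modules. It then contains a whole block $J$, so that $f_J=(f_j)_{j\in J}$ is rational. By \eqref{inhom}, $f_J$ can have poles only at the $a_i$, and a pole of order $l$ would make $-l$ an eigenvalue of $A_i$. This is excluded by (F1). Hence $f_J=0$, which contradicts the choice of $v_1$.

Finally assume the condition on the real parts. In a block of size $d$, the solutions of \eqref{pearson} on $(0,1)$ which vanish at $a_i$ form a space of dimension $\rank A_i$. By \eqref{class0}, some nonzero solution vanishes at both endpoints. Together these solutions give weights which satisfy \eqref{inhom}, with $f_J\neq0$ for every block. The argument above shows that they form a Fuchsian system. It has the given exponents, so Theorem~\ref{main} applies.
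\end{proof}

\section{An explicit new series}\label{sexpl}

\subsection{Jacobi function weights}

Let $a,b,s$ be real, and put $\alpha=s-a$, $\beta=s-b$ and $\gamma=\alpha+\beta$. We assume $a,b,\gamma>0$ and define on $(0,1)$
\begin{equation}\label{wy}
w(x;y)=\frac{x^{a-1}(1-x)^{\gamma-1}}{\Gamma(\gamma)}\;{}_2F_1(\beta+y,\beta-y;\gamma;1-x).
\end{equation}
Termwise integration and Gauss' summation formula give
\begin{equation}\label{mom}
\begin{split}
&\int_0^1x^lw(x;y)\,dx=\Gamma(l+a)\Gamma(l+b)\,\psi_l(y),\\
&\psi_l(y)=\frac1{\Gamma(l+s+y)\Gamma(l+s-y)} .
\end{split}
\end{equation}
Choose $y_1,\ldots,y_k$ with
\begin{equation}\label{ycond}
2y_j\notin\Z,\qquad \alpha\pm y_j\notin\Z,\qquad\beta\pm y_j\notin\Z,\qquad y_i\pm y_j\notin\Z\quad(i\ne j),
\end{equation}
and consider the $m=2k$ weights
\begin{equation}\label{weights}
w_{2j-1}(x)=w(x;y_j),\qquad w_{2j}(x)=w(x;1-y_j),\qquad 1\le j\le k.
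\end{equation}
For $k=1$ they are the hypergeometric weights of Lima and Loureiro \cite{LL}, up to normalization and a change of basis. To a multi-index we attach the set
\[
\mathcal Y_{\vec n}=\bigcup_{j=1}^k\ \{y_j+i:0\le i<n_{2j-1}\}\cup\{1-y_j+i:0\le i<n_{2j}\}.
\]
Its $|\vec n|$ elements have distinct squares.

\begin{theorem}\label{explicit}
Suppose that \eqref{ycond} holds and that $s\pm y_j\notin\Z$. Then every multi-index with $|n_{2j-1}-n_{2j}|\le1$ for all $j$ is normal for the weights \eqref{weights}. Put $N=|\vec n|$, $\vartheta=x\,d/dx$ and
\[
h(u)=\prod_{y\in\mathcal Y_{\vec n}}(u-y^2),\qquad
\mathcal L=(\vartheta+s-1)^2-x^{-1}(\vartheta+a-1)(\vartheta+b-1).
\]
Then the polynomial of type II is
\begin{equation}\label{rodr}
P(x)=h(\mathcal L)\,x^N=\sum_{l=0}^N(-1)^{N-l}(l+a)_{N-l}(l+b)_{N-l}\,h[\lambda_l,\ldots,\lambda_N]\,x^l,
\end{equation}
where $\lambda_l=(l+s-1)^2$ and the brackets denote a divided difference. If $k\ge2$ and $a,b,a-b,\gamma\notin\Z$, the weights form a Fuchsian system of type O3.
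\end{theorem}

For a polynomial $g$ we introduce the difference operator
\[
\mathcal D_gu(y)=\frac{g(y)}{2y(2y+1)}\bigl(u(y+1)-u(y)\bigr)+\frac{g(-y)}{2y(2y-1)}\bigl(u(y-1)-u(y)\bigr).
\]
Since $\psi_l(y\pm1)/\psi_l(y)=1-(1\pm2y)/(l+s\pm y)$, we have
\begin{equation}\label{Dg}
\begin{split}
&\mathcal D_g\psi_l=g(-l-s)\,\psi_{l+1}-\frac{q(y)-q(-y)}{2y}\,\psi_l,\\
&q(y)=\frac{g(y)-g(-l-s)}{y+l+s}.
\end{split}
\end{equation}

\begin{lemma}\label{span}
Suppose that \eqref{ycond} holds and that $|n_{2j-1}-n_{2j}|\le1$ for all $j$. Then the functions $x^iw_j(x)$, $0\le i<n_j$, and the functions $w(x;y)$, $y\in\mathcal Y_{\vec n}$, span the same space.
\end{lemma}

\begin{proof}
Take $g(y)=(y+\alpha)(y+\beta)$. Then \eqref{Dg} reads $(1+\mathcal D_g)\psi_l=(l+a)(l+b)\psi_{l+1}$. Comparing moments, we get $xw=(1+\mathcal D_g)w$. So for $y=y_j$ and $y=1-y_j$, the function $x^iw(x;y)$ is a combination of the $w(x;y+l)$ with $|l|\le i$. By \eqref{ycond}, the coefficient of $w(x;y+i)$ is nonzero. As $w$ is even in $y$, the terms with $l<0$ are the functions $w(x;1-y+l')$ with $0\le l'<i$. The two families are therefore related by an invertible triangular matrix.
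\end{proof}

\begin{proof}[Proof of Theorem~\ref{explicit}]
By Lemma~\ref{span}, the conditions \eqref{orth} say that $\int P(x)w(x;y)\,dx=0$ for $y\in\mathcal Y_{\vec n}$. If $P$ has degree $D$, then by \eqref{mom} this integral is $\psi_D(y)$ times a polynomial in $y^2$ of degree at most $D$. That polynomial is nonzero, because $\psi_l/\psi_D$ has degree exactly $D-l$ in $y^2$. Since $\psi_D$ does not vanish on $\mathcal Y_{\vec n}$, we get $D\ge N$. So $\vec n$ is normal.

We have $\mathcal Lx^l=\lambda_lx^l-(l+a-1)(l+b-1)x^{l-1}$ and $\psi_{l-1}=(\lambda_l-y^2)\psi_l$. Therefore
\[
\int_0^1(\mathcal Lx^l)\,w(x;y)\,dx=y^2\int_0^1x^lw(x;y)\,dx,\qquad l\ge1.
\]
Applying this $N$ times, we find
\[
\int_0^1 \bigl(h(\mathcal L)x^N\bigr)w(x;y)\,dx=h(y^2)\int_0^1 x^Nw(x;y)\,dx,
\]
which vanishes on $\mathcal Y_{\vec n}$. The sum in \eqref{rodr} is the usual formula for a polynomial in a bidiagonal matrix. Its leading coefficient $h(\lambda_N)$ is nonzero.

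For the last claim, fix $j$ and put $c=s+y_j-1$ and $d=s-y_j$. By \eqref{mom}, the moments of $(w_{2j-1},w_{2j})^T$ are
\[
m_l=\frac{\Gamma(l+a)\Gamma(l+b)}{\Gamma(l+c)\Gamma(l+d)}\Bigl(\frac1{l+c},\frac1{l+d}\Bigr)^T .
\]
Define $\xi$ and $\eta$ by the partial fraction expansion
\[
\frac{(l+a)(l+b)}{(l+c)(l+d)}=1+\frac\xi{l+c}+\frac\eta{l+d},
\]
and put
\[
\Theta=\diag(c-1,d-1),\qquad A_2=-\begin{pmatrix}\xi&\eta\\\xi&\eta\end{pmatrix},\qquad A_1=\Theta-A_2 .
\]
Then $(l+2+\Theta)m_{l+1}=(l+1+A_1)m_l$. This is the equation \eqref{sys} for the block, with $v_1=-v_2=(1+\Theta)m_0$, a multiple of $(1,1)^T$. The eigenvalues of $A_1$ are $a-1$ and $b-1$, and those of $A_2$ are $0$ and $\gamma-1$. So (F1) and (F2) hold, with the multiplicities of type O3. Condition (F3) follows from the normality of the multi-indices $(n,\ldots,n)$.
\end{proof}

\begin{remark}
For $y=\beta$ and $y=\alpha$, the function \eqref{wy} is a multiple of the Jacobi weight $x^{a-1}(1-x)^{\gamma-1}$, respectively $x^{b-1}(1-x)^{\gamma-1}$. At these points $g(-y)=0$, so the progression only runs upwards. Adjoining one or both of these weights gives the types E3 and O4. For generic parameters \eqref{rodr} remains valid, with the points $\beta+i$ or $\alpha+i$ added to $\mathcal Y_{\vec n}$.
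\end{remark}

\subsection{The Chebyshev property}

\begin{theorem}\label{AT}
Suppose that $a>0$ and $0<\alpha-\beta<1$, and that $y_1,\ldots,y_k$ are distinct and satisfy
\begin{equation}\label{ATcond}
\max(0,\alpha-1)<y_j<\beta<1-y_j<\alpha .
\end{equation}
Then the weights \eqref{weights} are positive. If $n_{2j}\le n_{2j-1}\le n_{2j}+1$ for all $j$, the functions $x^iw_j(x)$, $0\le i<n_j$, form a Chebyshev system on $(0,1)$. The polynomial of type II then has $|\vec n|$ simple zeros in $(0,1)$.
\end{theorem}

For example, $\alpha=1$ and $\beta=1/2$ give multiples of the weights $x^{a-1}\sin(2y\arccos\sqrt x)$, where $y$ runs over $y_j$ and $1-y_j$ with $0<y_j<1/2$. We need a rule of signs of the classical Sturm-Liouville kind, compare \cite{GK}.

\begin{lemma}\label{descartes}
Let $B,C>0$ and $\max(0,B-C)<t_1<\cdots<t_N$, and put $\phi_t(u)={}_2F_1(B+t,B-t;C;-u)$. If $e_1,\ldots,e_N$ are real and nonzero, then $\sum e_l\phi_{t_l}$ has at most as many distinct zeros in $(0,\infty)$ as the sequence $(e_l)$ has sign changes.
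\end{lemma}

\begin{proof}
For $t>\max(0,B-C)$, Pfaff's transformation gives
\[
\phi_t(u)=(1+u)^{-B-t}\,{}_2F_1\Bigl(B+t,C-B+t;C;\frac u{1+u}\Bigr)>0 .
\]
This settles the case without sign changes. Otherwise choose $t$ between two consecutive $t_l$ at which the sign changes, and let $G=\sum e_l\phi_{t_l}$. With $\sigma(u)=u^C(1+u)^{2B+1-C}$, the hypergeometric equation gives
\[
\Bigl(\sigma\phi_t^2\,(G/\phi_t)'\Bigr)'=\frac{\sigma\phi_t}{u(1+u)}\sum_l(t_l^2-t^2)\,e_l\,\phi_{t_l}.
\]
The sum on the right has one sign change fewer. Since $\sigma(0)=0$, two applications of Rolle's theorem show that it has at most one zero fewer than $G$. The lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{AT}]
Put $\kappa=\alpha-\beta$ and $\varphi_y(x)={}_2F_1(\beta+y,\beta-y;\gamma;1-x)$. Euler's transformation gives $\varphi_y(x)=x^\kappa\,{}_2F_1(\alpha+y,\alpha-y;\gamma;1-x)$, which is positive on $(0,1)$ for $0<y<\alpha$. So the weights are positive.

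The points $\beta<\alpha<\beta+1<\alpha+1<\cdots$ divide $(\alpha-1,\infty)$ into open intervals, which we call gaps. Let $t_1<\cdots<t_N$ be the elements of $\mathcal Y_{\vec n}$. By \eqref{ATcond} and the condition on $\vec n$, they lie in the first $S+1$ gaps for some $S\ge0$, and each of these gaps contains at least one of them. Condition \eqref{ATcond} implies \eqref{ycond}. By Lemma~\ref{span} it therefore suffices to prove the following: for real $e_l$, not all zero, the function $G=\sum e_l\varphi_{t_l}$ has at most $N-1$ zeros in $\C\setminus(-\infty,0]$, counted with multiplicity.

For $y>0$, the function $\varphi_y(x)$ is asymptotic to a positive multiple of $x^{y-\beta}$ as $x\to\infty$, uniformly for $|\arg x|\le\pi$. In particular $G\not\equiv0$. On the upper side of the cut, the connection formula between $1$ and $0$ gives
\[
G(-u+i0)=G_1(u)+e^{i\pi\kappa}u^\kappa G_2(u),
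\]
where
\begin{align*}
G_1(u)&=\sum_le_l\,g_1(t_l)\,{}_2F_1(\beta+t_l,\beta-t_l;1-\kappa;-u),&
g_1(y)&=\frac{\Gamma(\gamma)\Gamma(\kappa)}{\Gamma(\alpha+y)\Gamma(\alpha-y)},\\
G_2(u)&=\sum_le_l\,g_2(t_l)\,{}_2F_1(\alpha+t_l,\alpha-t_l;1+\kappa;-u),&
g_2(y)&=\frac{\Gamma(\gamma)\Gamma(-\kappa)}{\Gamma(\beta+y)\Gamma(\beta-y)}.
\end{align*}
Lemma~\ref{descartes} applies to both sums, because $t_1>\max(0,\alpha-1)$.

By Hurwitz' theorem it is enough to treat a dense set of coefficients. We may assume that all $e_l$ are nonzero, that $e_N>0$, and that $G$ does not vanish on the closed cut. To justify the last assumption, note that no $\varphi_{t_l}$ vanishes there, which settles $N=1$. If $N\ge2$, then $0<t_2-t_1<1$. So $\varphi_{t_2}/\varphi_{t_1}$ is not real at $-u+i0$ for large $u$, and by analyticity it is real for at most countably many $u$. For all other $u$, the equation $G(-u+i0)=0$ imposes two independent real conditions on $(e_l)$. The excluded coefficients thus form a set of measure zero.

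Let $Z$ be the number of zeros of $G$. Let $\pi\tau(u)$ be the continuous argument of $G(-u+i0)$ with $\tau(\infty)=t_N-\beta$. As $G$ is real on $(0,\infty)$, the argument principle gives $\tau(0)=Z$. For $u>0$, we have $G_2(u)=0$ when $\tau(u)\in\Z$, and $G_1(u)=0$ when $\tau(u)\in\kappa+\Z$. The set $\Z\cup(\kappa+\Z)$ has $2Z$ points in $[0,Z)$, and $S$ points in $[0,t_N-\beta]$. Hence $G_1$ and $G_2$ together have at least $2Z-S$ zeros.

On the other hand, exactly one of $g_1$ and $g_2$ changes sign when we pass from one gap to the next. This happens for $S$ of the $N-1$ pairs $t_l,t_{l+1}$. At such a pair, exactly one of the sequences $(e_lg_1(t_l))$ and $(e_lg_2(t_l))$ changes sign. Lemma~\ref{descartes} now gives
\[
2Z-S\le S+2(N-1-S),
\]
that is, $Z\le N-1$.

Finally, suppose that the polynomial $P$ of type II has only $N'<N$ sign changes in $(0,1)$. Choose a multi-index $\vec n'\le\vec n$ of the same kind with length $N'+1$. Its span contains a nonzero function which vanishes at these $N'$ points. By what we have just proved, these zeros are simple and there are no others. So the product of this function and $P$ has constant sign, which contradicts \eqref{orth}.
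\end{proof}

\subsection{A new family at the Wilson level}

Let $c_0,\ldots,c_4$ be complex numbers with $c_0+c_i\notin\Z$ for $1\le i\le4$, and put $s=c_0+(c_1+c_2+c_3+c_4)/2$. We define formal measures $\mu_y$ in the variable $t^2$ by
\begin{equation}\label{wilmom}
\int(c_0+t)_l(c_0-t)_l\,d\mu_y=\psi_l(y)\prod_{i=1}^4\Gamma(l+c_0+c_i).
\end{equation}
For $y=s-c_0-c_4$, the right hand side is proportional to Wilson's integral \cite{Wilson} with parameters $c_0+l,c_1,c_2,c_3$. So $\mu_y$ extends the Wilson measure by two parameters. Let $\mathcal T$ be the linear map on polynomials given by
\[
\mathcal Tx^l=\frac{(c_0+t)_l(c_0-t)_l}{(c_0+c_3)_l(c_0+c_4)_l}.
\]
Up to a constant this is Koornwinder's Jacobi transform \cite{Koorn}, which in \cite{BCV} maps the Jacobi-Pi\~neiro polynomials to the multiple Wilson polynomials.

\begin{theorem}\label{wilson}
Suppose that none of the numbers $2y_j$, $s\pm y_j$, $s-c_0-c_i\pm y_j$ for $1\le i\le4$, and $y_{j'}\pm y_j$ for $j'\neq j$, is an integer. Consider the $2k$ measures $\mu_{y_1},\mu_{1-y_1},\ldots,\mu_{y_k},\mu_{1-y_k}$. Every multi-index with $|n_{2j-1}-n_{2j}|\le1$ for all $j$ is normal. The polynomial of type II is $\mathcal TP$, where $P$ is given by \eqref{rodr} with $a=c_0+c_1$ and $b=c_0+c_2$.
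\end{theorem}

\begin{proof}
Take $g(y)=\prod_{i=1}^4(y+s-c_0-c_i)$. The coefficient of $y^3$ in $g$ is $2(s-c_0)$, so \eqref{Dg} becomes
\[
\mathcal D_g\psi_l=\prod_{i=1}^4(l+c_0+c_i)\,\psi_{l+1}-\bigl(y^2+(l+c_0)^2+K\bigr)\psi_l,
\]
with a constant $K$ independent of $l$ and $y$. We also have
\[
t^2(c_0+t)_l(c_0-t)_l=(l+c_0)^2(c_0+t)_l(c_0-t)_l-(c_0+t)_{l+1}(c_0-t)_{l+1}.
\]
Together with \eqref{wilmom} this gives $t^2\mu_y=-(\mathcal D_g+y^2+K)\mu_y$. As in Lemma~\ref{span}, the orthogonality conditions therefore say that the polynomial is annihilated by $\mu_y$ for all $y\in\mathcal Y_{\vec n}$. The map $\mathcal T$ preserves degrees, and
\[
\int\mathcal Tx^l\,d\mu_y=\Gamma(c_0+c_3)\Gamma(c_0+c_4)\,\Gamma(l+a)\Gamma(l+b)\,\psi_l(y).
\]
Up to a nonzero factor these are the moments \eqref{mom}. The first two paragraphs of the proof of Theorem~\ref{explicit} use only these moments, so they apply again.
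\end{proof}

If we put $c_3=T$ and $t^2=T^2x$, and let $T\to\infty$ with $c_3+c_4$ fixed, then $\mathcal Tx^l\to x^l$. So the polynomials \eqref{rodr} are a limit of the new family.

\section{Conclusion}

Table~\ref{tab} is the complete list of the Fuchsian systems which, like the Jacobi weight, are determined by their exponents. It shows that the Jacobi level of a multiple Askey scheme has seven more infinite series than the two known ones, and two exceptional members. The series O3 contains positive Chebyshev systems with any even number of weights, and it has an analogue at the Wilson level.

The classification has limits. It does not cover resonant exponents, such as those of the Jacobi-Angelesco weights. Nor does it cover irregular singular points, which occur at the Laguerre and Hermite levels, or Pearson equations of difference type. Normality is proved only for admissible multi-indices, so we do not claim that the new systems are perfect. Among the new types we have proved the Chebyshev property only for O3, and the measures \eqref{wilmom} are given here only by their moments. It would be interesting to find positive weights for the remaining types, in particular for X1 and X2.

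\end{document}
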